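\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Dg}{\mathcal{D}_\G}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Standing waves of the NLDE on arbitrary noncompact graphs]{Standing waves of the Nonlinear Dirac equation on arbitrary noncompact metric graphs}
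\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Nonlinear Dirac Equation with nonlinearity $|\psi|^{p-2}\psi$ and Kirchhoff-type vertex conditions on noncompact metric graphs with finitely many edges. For $p>3$, which includes the Kerr case $p=4$, we prove that every such graph carries a standing wave at every frequency in the spectral gap. This does not extend to all $p>2$: at every frequency in the gap and for all $p$ close to $2$ we construct a tree with no standing wave. For every $p>2$ and every graph, we still obtain standing waves in explicit neighborhoods of both ends of the gap. The Appendix shows that the Cauchy problem is globally well-posed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Borrelli, Carlone and Tentarelli proved in \cite{BCT} that the NonLinear Dirac Equation (NLDE) has standing waves on infinite star graphs when the frequency is close to the upper end of the spectral gap, and they left other graphs for future work. Here we ask whether standing waves exist on \emph{every} noncompact graph at \emph{every} frequency in the gap. The answer turns out to depend on the power of the nonlinearity.

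We first fix the notation and review what is known.

\subsection{Basics on metric graphs}

Throughout, $\G$ is a connected metric graph with finitely many edges, $N\geq1$ of which are half-lines (see \cite{BK}). Loops and multiple edges are allowed. A bounded edge $e$ is identified with $[0,\ell_e]$ and a half-line with $[0,\infty)$. The bounded edges form the \emph{compact core} $\K$, of total length $|\K|$. If there are none, $\G$ is a \emph{star graph}. We write $\vv_1,\dots,\vv_N$ for the origins of the half-lines, which need not be distinct. A vertex of degree one, and a bounded edge containing it, are called \emph{terminal}. Points at infinity are not counted as vertices.

\subsection{Background and known results}

The equation under study is
\begin{equation}\label{eq:NLD}
\imath\partial_t\Psi=\Dg\Psi-|\Psi|^{p-2}\Psi,\qquad p>2.
\end{equation}

\begin{defi}[Dirac-Kirchhoff operator]
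Let $m>0$. On each edge, $\Dg$ acts on $\psi=(\phi,\chi)^T$ by
\[
\Dg\psi=(-\imath\chi'+m\phi,\ -\imath\phi'-m\chi)^T.
\]
Its domain consists of the spinors of class $H^1$ on each edge such that, at each vertex, $\phi$ is continuous and the \emph{outgoing values} of $\chi$ add up to zero. The outgoing value is $\chi_e(0)$ at the initial point of $e$ and $-\chi_e(\ell_e)$ at its final point.
\end{defi}

The orientation of a bounded edge can be reversed by changing the sign of $\chi_e$. We have set the relativistic parameter $c$ of \cite{BCT} equal to $1$. To recover it, replace $m$ by $mc^2$ and each length $\ell_e$ by $\ell_e/c$.

A standing wave is a solution $\Psi=e^{-\imath\om t}\psi$, where $\psi$ is a \emph{bound state} of frequency $\om\in\R$:
\begin{equation}\label{eq:stat}
\psi\in\dom(\Dg)\setminus\{0\},\qquad \Dg\psi-|\psi|^{p-2}\psi=\om\psi.
\end{equation}

If the nonlinearity is confined to $\K$, there are infinitely many bound states at each $\om$ in the gap $(-m,m)$ \cite{BCT19}; see also \cite{CG}. For \eqref{eq:stat}, compactness is lost because solitons can escape along the half-lines, and the results we know of all require a special geometry. Theorem 1.2 of \cite{BCT} treats star graphs and $\om\in(m-\ep_0,m)$. Gu, Ruzhansky, Wei and Yang \cite{GRWY} obtain ground states in the nonrelativistic regime on graphs with a long terminal edge and, for $p\geq3$, on four particular types of graph. Yang \cite{Y} shows that, for $\om$ in a compact subset of the gap, a long terminal edge pushes the ground level below that of the real line, which is the condition for compactness in \cite{GRWY}. Potentials and periodic graphs are considered in \cite{GLRY} and \cite{YZ}. Ground states cannot be expected to settle the general case, since for the Schr\"odinger equation they fail to exist on large classes of graphs \cite{DDGS}.

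As for the Cauchy problem, local well-posedness is proved in \cite{BCT} in the operator domain, and in \cite{XY} for rougher data on star graphs.

\subsection{Main results}

Set
\[
I_p:=[-m,m)\quad\text{if }2<p<6,\qquad I_p:=(-m,m)\quad\text{if }p\geq6.
\]
By Lemma \ref{lem:half} below, a star graph has no bound state if $\om\notin I_p$. The range of frequencies in our first theorem is therefore optimal.

\begin{thm}[Standing waves on every graph]\label{thm:all}
Let $p>3$. Then every $\G$ has a bound state at every frequency $\om\in I_p$.

Moreover, for each $\om\in(-m,m)$, the set of bound states is unbounded in $L^\infty$ if and only if $\G$ has a cycle or at least two terminal vertices.
\end{thm}

For smaller powers we have the following. We denote by $\psi_\om^{\R}$ the soliton of frequency $\om$ on the real line.

\begin{thm}[Standing waves for every power]\label{thm:anyp}
Let $p>2$ and $\om\in I_p$. Then $\G$ has a bound state $\psi_\om$ of frequency $\om$ in each of the following cases:
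\begin{itemize}
\item[(i)] $\sqrt{m^2-\om^2}\,|\K|\leq N$;
\item[(ii)] $\G$ is a tree with at most one terminal vertex;
\item[(iii)] $\G$ has a cycle of $n$ edges and $p>3-1/n$;
\item[(iv)] the vector of lengths $(\ell_e)$ lies outside a nowhere dense set, which depends only on $p$, $m$, $\om$ and the underlying combinatorial graph.
\end{itemize}
In cases (i) and (ii) one can take $\|\psi_\om\|_{L^p(\G)}^p\leq N\|\psi^\R_\om\|_{L^p(\R)}^p$, and then $\psi_\om\to0$ in $L^p\cap L^\infty$ as $\om\to m$.
\end{thm}

Thus small bound states emerge from $\om=m$ on all graphs, although we do not claim that they form a continuous branch. Case (i) also covers the frequencies near $-m$, and the whole gap if $m|\K|\leq N$.

It is natural to guess that the assumption $p>3$ in Theorem \ref{thm:all} can be dropped. This is false.

\begin{thm}[Graphs without standing waves]\label{thm:none}
For every $\om\in(-m,m)$ there is $p_0>2$ with the following property. For every $p\in(2,p_0)$ there is a tree $\G$, with six half-lines, on which \eqref{eq:stat} has no solution.
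\end{thm}

\begin{remark}
Theorem \ref{thm:none} excludes all complex-valued bound states, whatever their size. Our $p_0$ is not explicit, and for $p_0\leq p\leq3$ we do not decide whether the exceptional set in Theorem \ref{thm:anyp}(iv) is always empty.
\end{remark}

The existence results come from two mechanisms. In the first, each half-line is replaced by one real variable, so that solitons at infinity become ordinary critical points. We then use a homological induction on the number of solitons, an idea that goes back to Bahri--Coron \cite{BC} and Bahri--Lions \cite{BL}. In the second, a fast oscillation along a cycle or a path is glued to a small solution on the rest of the graph. For the Schr\"odinger equation, solutions supported on cycles with commensurable edges, and the role of Diophantine approximation, appear in \cite{NRS,ST}. The counterexample uses random edge lengths and the logarithmic limit $p\to2$, which is known for scalar field equations (see \cite{WZ}).

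Finally, Delgado's method of estimating along characteristics \cite{D,P} adapts to graphs and makes the local solutions of \cite[Theorem 1.1]{BCT} global.

\begin{prop}[Global well-posedness]\label{prop:gwp}
For every $p>2$ and $\Psi_0\in\dom(\Dg)$, equation \eqref{eq:NLD} has a unique solution $\Psi\in C([0,\infty),\dom(\Dg))\cap C^1([0,\infty),L^2)$ with $\Psi(0)=\Psi_0$.
\end{prop}

\subsection{Organization of the paper}
\begin{itemize}
\item[(i)] Section \ref{sec:ex} contains the proofs of Theorems \ref{thm:all} and \ref{thm:anyp};
\item[(ii)] Section \ref{sec:none} contains the proof of Theorem \ref{thm:none};
\item[(iii)] Proposition \ref{prop:gwp} is proved in the Appendix.
\end{itemize}

\section{Proof of Theorems \ref{thm:all} and \ref{thm:anyp}}\label{sec:ex}

\subsection{The stationary NLDE as a Hamiltonian system}

Put $a=m-\om$, $b=m+\om$, $\psi=(u,-\imath v)^T$ and $r=|\psi|$. On each edge \eqref{eq:stat} reads
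\begin{equation}\label{eq:sys}
u'=(b+r^{p-2})v,\qquad v'=(a-r^{p-2})u.
\end{equation}
At each vertex $u$ is continuous and the outgoing values of $v$ have zero sum. Solutions of \eqref{eq:sys} satisfy $|r'|\leq mr$ and conserve
\[
H(u,v):=\tfrac12\big(b|v|^2-a|u|^2\big)+\tfrac1p r^p\qquad\text{and}\qquad J:=\mathrm{Im}(\bar uv).
\]
If $J=0$ then, by uniqueness, the solution is a constant phase times a real solution. For real solutions \eqref{eq:sys} is the system $u'=H_v$, $v'=-H_u$. In the coordinates $(u,v)=r(\sin\vartheta,\cos\vartheta)$,
\begin{equation}\label{eq:polar}
H=\tfrac1pr^p+\tfrac12q(\vartheta)r^2,\qquad\vartheta'=r^{p-2}+q(\vartheta),\qquad q(\vartheta):=\om+m\cos2\vartheta.
\end{equation}

\begin{lemma}[Solutions on a half-line]\label{lem:half}
System \eqref{eq:sys} has a nonzero solution in $H^1(0,\infty)$ if and only if $\om\in I_p$. In that case its $H^1$ solutions are, up to a phase, exactly the real solutions with $H=0$, and they satisfy $r\leq u_*:=(pa/2)^{1/(p-2)}$.
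\end{lemma}

\begin{proof}
Decay forces $H=J=0$. A nonzero real solution with $H=0$ never vanishes, and by \eqref{eq:polar}
\[
r^{p-2}=-\tfrac p2q(\vartheta)\leq\tfrac p2a,\qquad \vartheta'=-\big(\tfrac p2-1\big)q(\vartheta)>0.
\]
Such solutions exist and tend to zero exactly when $q$ takes negative values and has a zero, that is, when $-m\leq\om<m$. If $|\om|<m$, the zeros of $q$ are simple and $r$ decays exponentially. If $\om=-m$, they are double and $r^{p-2}\asymp x^{-2}$, so the solution is in $H^1$ if and only if $p<6$.
\end{proof}

Let $\om\in I_p$ from now on. Since $H$ is strictly increasing in $|v|$,
\[
\{H=0\}\cap\R^2=\{|u|\leq u_*,\ |v|=\Gamma(u)\},
\]
where $\Gamma$ is continuous, even, and vanishes only at $0$ and $\pm u_*$. We have $\Gamma(s)/|s|\to\sqrt{a/b}\in(0,\infty]$ as $s\to0$. Since $H_u$ and $H_{vv}$ are positive at $(u_*,0)$, the ratio $\Gamma(s)/\sqrt{u_*-s}$ has a finite positive limit as $s\uparrow u_*$. Set
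\[
W(s):=\int_0^{|s|}\Gamma(t)\,dt,\qquad S:=2W(u_*).
\]
For a bound state with $u,v$ real, integration by parts gives the formula for the action
\begin{equation}\label{eq:action}
\int_\G\big(u'v-H(u,v)\big)\,dx=\Big(\frac12-\frac1p\Big)\int_\G r^p\,dx.
\end{equation}
Where $H=0$ the left integrand is $|u'|\Gamma(u)$. In particular, $\psi_\om^\R$ has action $S$.

\subsection{Bound states of bounded action}

Let $\kappa=\sqrt{m^2-\om^2}$. For a real continuous $w\in H^1(\K)$ define
\[
Q(w):=\int_\K\big(w'^2+\kappa^2w^2\big)\,dx-\kappa\sum_{j=1}^Nw(\vv_j)^2.
\]

\begin{prop}\label{prop:morse}
Let $|\K|>0$ and $\om\in I_p$. Assume that either $\om=-m$, or $Q(w)<0$ for some $w$. Then there is a bound state, with $u,v$ real, of action at most $NS$.
\end{prop}

We begin with the variational setting. On $\K$ we eliminate $v$ by the Legendre transform
\[
\mathcal L(u,\eta):=\max_{v\in\R}\big(\eta v-H(u,v)\big).
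\]
The maximum is attained at the unique $v=v(u,\eta)$ with $H_v(u,v)=\eta$. This $v$ is continuous in $(u,\eta)$ and $|v|^{p-1}\leq|\eta|$. Hence $\mathcal L\in C^1$, with $\mathcal L_\eta=v$ and $\mathcal L_u=-H_u(u,v)$.

To represent the half-lines, put $y(s):=(S/2-W(s))^{2/3}$ for $|s|\leq u_*$. By the behavior of $\Gamma$, the derivative $y'=-\frac23W'/\sqrt y$ has a finite negative limit at $u_*$. We can thus extend $y$ to an even $C^1$ function on $\R$ that is negative for $|s|>u_*$ and constant for large $|s|$. Consider the usual cubic generating function of a fold,
\[
B(s,\xi):=\tfrac12\big(S+3y(s)\xi-\xi^3\big).
\]
If $|s|\leq u_*$ and $\zeta=\sqrt{y(s)}$, then
\begin{equation}\label{eq:cubic}
B(s,\xi)=W(s)+\tfrac12(\xi+\zeta)^2(2\zeta-\xi)=S-W(s)-\tfrac12(\xi-\zeta)^2(\xi+2\zeta).
\end{equation}
Let $X$ be the space of real continuous functions on $\K$ that are $W^{1,p'}$ on each edge, where $p'=p/(p-1)$. We work with the $C^1$ functional
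\[
\Phi(u,\xi):=\int_\K\mathcal L(u,u')\,dx+\sum_{j=1}^NB\big(u(\vv_j),\xi_j\big),\qquad(u,\xi)\in X\times\R^N.
\]

\begin{lemma}[Critical points]\label{lem:crit}
A critical point $(u,\xi)$ of $\Phi$ with $u\not\equiv0$ yields a bound state of action at most $\Phi(u,\xi)$. The critical points with $u\equiv0$ are the $2^N$ points with $\xi_j=\pm\xi_*$, where $\xi_*=\sqrt{y(0)}$. The level of such a point is $kS$, where $k$ is the number of plus signs.
\end{lemma}

\begin{proof}
Let $(u,\xi)$ be critical, $s_j=u(\vv_j)$ and $v=v(u,u')$. Varying $\xi_j$ gives $\xi_j^2=y(s_j)$. Hence $|s_j|\leq u_*$ and
\[
-B_s(s_j,\xi_j)=\sgn(\xi_js_j)\,\Gamma(s_j).
\]
Varying $u$ shows that $(u,v)$ solves \eqref{eq:sys} on the edges of $\K$, and that at each vertex $\vv$ the outgoing values of $v$ along $\K$ add up to $\sum_{\vv_j=\vv}B_s(s_j,\xi_j)$. On the $j$-th half-line we take the solution with initial data $(s_j,-B_s(s_j,\xi_j))$. It lies in $H^1$ by Lemma \ref{lem:half}, and all vertex conditions hold.

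The action on this half-line is $0$ if $s_j=0$. Otherwise it is $W(s_j)$ if $\xi_j\leq0$, and $S-W(s_j)$ if $\xi_j>0$. By \eqref{eq:cubic} it never exceeds $B(s_j,\xi_j)$. The statements on $u\equiv0$ follow from $y'(0)=0$ and \eqref{eq:cubic}.
\end{proof}

\begin{lemma}[Compactness]
The functional $\Phi$ satisfies the Palais--Smale condition.
\end{lemma}

\begin{proof}
Let $(u_n,\xi_n)$ be a Palais--Smale sequence, $v_n=v(u_n,u_n')$ and $r_n=|(u_n,v_n)|$. As $y$ is bounded and $\partial_\xi\Phi\to0$, the sequence $\xi_n$ is bounded. The terms $B$ and $sB_s$ are then bounded, and
\[
\Phi(u_n,\xi_n)-\tfrac12\partial_u\Phi(u_n,\xi_n)[u_n]=\big(\tfrac12-\tfrac1p\big)\|r_n\|_p^p+O(1).
\]
Since $\|u_n\|_X\leq C(1+\|r_n\|_p^{p-1})$, both $\|r_n\|_p$ and $\|u_n\|_X$ are bounded. Along a subsequence $\xi_n$ converges, and $u_n\to u$ weakly in $X$ and uniformly.

Let $v=v(u,u')$. Testing $\partial_u\Phi$ with $u_n-u$ gives $\int_\K(u_n'-u')(v_n-v)\to0$. Now $u_n'=H_v(u_n,v_n)$, while $u'=H_v(u_n,v)+o(1)$ in $L^{p'}$. The monotonicity of $z\mapsto|z|^{p-2}z$ on $\R^2$ gives
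\[
\big(H_v(u_n,v_n)-H_v(u_n,v)\big)(v_n-v)\geq c_p|v_n-v|^p.
\]
So $v_n\to v$ in $L^p$, and therefore $u_n'\to u'$ in $L^{p'}$.
\end{proof}

Write $\Phi^d=\{\Phi\leq d\}$, and let $\mathrm{Cr}_d$ be the set of critical points at level $d$. We use the Second Deformation Lemma (\cite[Ch.~I, Theorem 3.2]{Ch}, \cite{Co}): if a $C^1$ functional on a Banach space satisfies the Palais--Smale condition, has no critical value in $(d,d')$, and $\mathrm{Cr}_d$ is finite, then $\Phi^d$ is a strong deformation retract of $\Phi^{d'}\setminus\mathrm{Cr}_{d'}$.

\begin{proof}[Proof of Proposition \ref{prop:morse}]
By Lemma \ref{lem:crit} we may suppose, for a contradiction, that all critical points in $\Phi^{NS}$ have $u\equiv0$. For $0\leq k\leq N$ consider the cube
\[
\Sigma_k:=\{0\}\times[-\xi_*,2\xi_*]^k\times\{-\xi_*\}^{N-k}\subset X\times\R^N,
\]
and let $P_k\in\Sigma_k$ be the point with $\xi_1=\dots=\xi_k=\xi_*$. By \eqref{eq:cubic}, $\Phi\leq kS$ on $\Sigma_k$ with equality only at $P_k$, and $\Phi\leq(k-1)S$ on $\partial\Sigma_k$. So $\Sigma_k$ defines a class
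\[
\gamma_k\in \mathrm H_k\big(\Phi^{kS},\Phi^{kS}\setminus\{P_k\}\big)
\]
in singular homology with coefficients in $\Z_2$.

\smallskip
\emph{Step (i): $\gamma_0\neq0$.} We have $\mathcal L(u,\eta)\geq-H(u,0)$, which is positive for $0<|u|<u_*$. Together with the first formula in \eqref{eq:cubic}, this shows that $P_0$ is a strict local minimum. It is thus isolated in $\Phi^0$.

\smallskip
\emph{Step (ii): if $\gamma_k=0$ and $k\geq1$, then $\gamma_{k-1}=0$.} By excision,
\[
\mathrm H_k\big(\Phi^{kS},\Phi^{kS}\setminus\mathrm{Cr}_{kS}\big)\cong\bigoplus_{P\in\mathrm{Cr}_{kS}}\mathrm H_k\big(\Phi^{kS},\Phi^{kS}\setminus\{P\}\big).
\]
Since $\Sigma_k$ meets $\mathrm{Cr}_{kS}$ only at $P_k$, its class in this group vanishes. Hence $\partial\Sigma_k$ is a boundary in $\Phi^{kS}\setminus\mathrm{Cr}_{kS}$, and so also in the retract $\Phi^{(k-1)S}$. The only face of $\Sigma_k$ containing $P_{k-1}$ is $\Sigma_{k-1}$. Therefore $\gamma_{k-1}$ is the image of $[\partial\Sigma_k]\in\mathrm H_{k-1}(\Phi^{(k-1)S})$, which is zero.

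\smallskip
\emph{Step (iii): $\gamma_N=0$.} Let $w\in X$. For small $t>0$ and all $\xi\in[-\xi_*,2\xi_*]^N$, the second formula in \eqref{eq:cubic} gives
\[
\Phi(tw,\xi)-NS\leq\int_\K\mathcal L(tw,tw')\,dx-\sum_jW\big(tw(\vv_j)\big).
\]
If $b>0$, then $\mathcal L(u,\eta)\leq(\eta^2+\kappa^2u^2)/(2b)$ and $W(s)=\kappa s^2/(2b)+o(s^2)$. The right-hand side is then at most $t^2Q(w)/(2b)+o(t^2)$, and we choose $w$ with $Q(w)<0$. If $b=0$, we choose $w\equiv1$ and use $\mathcal L(t,0)\leq at^2/2$ and $W(t)/t^2\to\infty$. In both cases $\Phi(tw,\xi)<NS$ for all small $t>0$. So $(t,\xi)\mapsto(tw,\xi)$ is a homotopy of pairs that moves $\Sigma_N$ into $\Phi^{NS}\setminus\{P_N\}$.

\smallskip
The three steps contradict one another.
\end{proof}

\subsection{Bound states of large amplitude}

In this subsection $|\om|<m$, and $\G$ contains a subgraph $\mathcal Z$ that is either a simple cycle or a simple path joining two terminal vertices. We orient the edges of $\mathcal Z$ consistently. Merging edges, we may assume that no vertex has degree two.

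Let $\G'$ be the union of the edges outside $\mathcal Z$; it may be disconnected. Let $\mathrm V_{\mathcal Z}$ be the set of nonterminal vertices of $\mathcal Z$. It is nonempty and contained in $\G'$.

\begin{lemma}[Small solutions with sources]\label{lem:small}
There is $\delta>0$ such that, for every $f\in[-\delta,\delta]^{\mathrm V_{\mathcal Z}}$, system \eqref{eq:sys} has a real $H^1$ solution on $\G'$, depending continuously on $f$, with the following properties. The function $u$ is continuous and $|u|\leq1$. The outgoing values of $v$ add up to $f_\vv$ at $\vv\in\mathrm V_{\mathcal Z}$, and to zero at the other vertices. The same $\delta$ works for all edge lengths close to the given ones.
\end{lemma}

\begin{proof}
Consider the map that sends $(u,v)\in H^1\times H^1$, with $u$ continuous, to $(u'-H_v,v'+H_u)\in L^2\times L^2$ and to the sums of the outgoing values of $v$ at all vertices. It is $C^1$, also with respect to the lengths once the bounded edges are rescaled to fixed intervals.

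Its linearization at zero is an isomorphism. Indeed, the problem $u'-bv=g_1$, $v'-au=g_2$ with sums $f_\vv$ is equivalent to $v=(u'-g_1)/b$ and
\[
\int_{\G'}\big(b^{-1}u'\varphi'+au\varphi\big)\,dx=\int_{\G'}\big(b^{-1}g_1\varphi'-g_2\varphi\big)\,dx-\sum_\vv f_\vv\varphi(\vv)
\]
for all continuous $\varphi\in H^1(\G')$, and the form on the left is coercive. The Implicit Function Theorem concludes the proof.
\end{proof}

Let $Z_R$ be the real solution of \eqref{eq:sys} with $Z_R(0)=(0,R)$. Put $\tau=R^{2-p}$. By \eqref{eq:polar}, for large $R$ its orbit is the closed curve $r=Rz(\tau,\vartheta)$, where
\[
z^p+\tfrac p2\tau q(\vartheta)z^2=1+\tfrac p2\tau b.
\]
Here $z$ is smooth near $\tau=0$ and $z(0,\cdot)=1$. The period is $\tau\int_0^{2\pi}(z^{p-2}+\tau q)^{-1}d\vartheta$. Its reciprocal $\nu(R)$ therefore satisfies
\begin{equation}\label{eq:nu}
\nu(R)\asymp R^{p-2},\qquad\nu'(R)\asymp R^{p-3}\qquad\text{for large }R.
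\end{equation}
By symmetry, the second component of $Z_R(x)$ vanishes when $x\nu(R)\in\Z\pm\frac14$.

As long as $|u|\leq1$ and $v\geq R/2$ we have $u'\geq(R/2)^{p-1}$ and $|dv/du|\leq C/R$. Hence there are functions $t_R(s)$ and $v_R(s)$, continuous in $(R,s)$ for $|s|\leq1$, such that
\begin{equation}\label{eq:tR}
Z_R(t_R(s))=(s,v_R(s)),\qquad t_R(s)=O(R^{1-p}),\qquad v_R(s)=R+O(R^{-1}).
\end{equation}
For an edge $e$ of $\mathcal Z$, let $\Z_e=\Z+\frac14$ if $e$ is terminal, and $\Z_e=\Z$ otherwise.

\begin{prop}[Gluing]\label{prop:glue}
Consider a sequence of length vectors converging to that of $\G$. Suppose that along this sequence there are numbers $R\to\infty$ and $R_e^0=R+o(1)$ such that
\[
k_e:=\ell_e\,\nu(R_e^0)\in\Z_e\qquad\text{for every edge $e$ of }\mathcal Z.
\]
Then eventually the corresponding graphs have a bound state with $\|\psi\|_\infty\geq R-1$.
\end{prop}

\begin{proof}
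Take $\delta\leq1$ as in Lemma \ref{lem:small}. The unknowns are $R_e\in[R_e^0-\delta/4,R_e^0+\delta/4]$ for the edges of $\mathcal Z$, and $s_\vv\in[-1,1]$ for $\vv\in\mathrm V_{\mathcal Z}$. Let $t_e^-$ and $t_e^+$ be the values of $t_{R_e}(s_\vv)$ at the initial and final vertex of $e$, with the value $0$ at a terminal vertex. Define
\[
\widehat R_e:=\nu^{-1}\Big(\frac{k_e}{\ell_e+t_e^--t_e^+}\Big).
\]
By \eqref{eq:nu} and \eqref{eq:tR}, $\nu(\widehat R_e)-\nu(R_e^0)=O(R^{-1})$, so $\widehat R_e-R_e^0=O(R^{2-p})\to0$.

If $e$ enters $\vv\in\mathrm V_{\mathcal Z}$ and $e'$ leaves it, set $f_\vv=v_{R_e}(s_\vv)-v_{R_{e'}}(s_\vv)$. Then $|f_\vv|\leq\delta/2+o(1)$. Let $\widehat s_\vv$ be the value $u(\vv)$ of the solution on $\G'$ given by Lemma \ref{lem:small}. Eventually $(R_e,s_\vv)\mapsto(\widehat R_e,\widehat s_\vv)$ maps the box of unknowns continuously into itself, so it has a fixed point by Brouwer's theorem.

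At the fixed point, use the above solution on $\G'$. On an edge $e$ of $\mathcal Z$ use $Z_{R_e}(x+t_e^-)$, or $Z_{R_e}(x-\ell_e+t_e^+)$ if $e$ starts at a terminal vertex. Since $(\ell_e+t_e^--t_e^+)\nu(R_e)\in\Z_e$, this solution equals $(s_\vv,v_{R_e}(s_\vv))$ at each nonterminal end $\vv$ of $e$, and has $v=0$ at a terminal end. By the choice of $f$, all vertex conditions hold.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:anyp}: points (i) and (ii)]
On a star graph, take the solution with initial data $(u_*,0)$ on every half-line. Its action is $NS/2$. Otherwise we apply Proposition \ref{prop:morse}, and we only have to find $w$ with $Q(w)<0$ when $\kappa>0$.

In case (i), $Q(1)=\kappa(\kappa|\K|-N)\leq0$. If $Q$ were nonnegative, the constant $1$ would minimize it and would solve $w''=\kappa^2w$, which is false.

In case (ii), let $\mathrm o$ be the terminal vertex, or any vertex if there is none, and let $w=e^{\kappa\,\mathrm{dist}(\cdot,\mathrm o)}$. On a bounded edge, $\int(w'^2+\kappa^2w^2)$ is $\kappa$ times the increase of $w^2$ along the edge. Therefore
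\[
Q(w)=-\kappa\deg\mathrm o+\kappa\sum_{\vv\neq\mathrm o}(2-\deg\vv)\,w(\vv)^2<0.
\]

The $L^p$ bound follows from \eqref{eq:action}. As $\om\to m$ we have $S\leq2u_*^2\to0$. Finally, $|r'|\leq mr$ gives $\|\psi_\om\|_\infty\leq C\|\psi_\om\|_p$ with $C$ independent of $\om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anyp}: points (iii) and (iv)]
By (i) and (ii) we may assume that $|\om|<m$ and that a subgraph $\mathcal Z$ as above exists. Removing vertices of degree two is harmless: it does not increase $n$, and it acts on the length vectors by a continuous open map.

For (iii), let $\mathcal Z$ be the cycle, with lengths $\ell_1,\dots,\ell_n$. If $n=1$, Proposition \ref{prop:glue} applies at once. If $n\geq2$, Dirichlet's theorem on simultaneous approximation gives integers $k_1\to\infty$ and $k_e$ with $|k_1\ell_e/\ell_1-k_e|\leq k_1^{-1/(n-1)}$. Let $R_e^0=\nu^{-1}(k_e/\ell_e)$ and $R=R_1^0$. By \eqref{eq:nu},
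\[
R_e^0-R=O\big(R^{\,3-p-\frac{p-2}{n-1}}\big).
\]
The exponent is negative exactly when $p>3-1/n$, and then Proposition \ref{prop:glue} applies.

For (iv), suppose that the length vectors without bound states are dense near some vector $\ell$. For $R\to\infty$ choose $k_e\in\Z_e$ within distance $1$ of $\ell_e\nu(R)$. Replacing $\ell_e$ by $k_e/\nu(R)$ on $\mathcal Z$ gives vectors that converge to $\ell$. We can approximate them by vectors $\tilde\ell$ without bound states so closely that $\nu^{-1}(k_e/\tilde\ell_e)=R+o(1)$. This contradicts Proposition \ref{prop:glue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The case $\om=-m$ is covered by Theorem \ref{thm:anyp}(i), so let $|\om|<m$.

Suppose that $\G$ has a cycle or two terminal vertices. For $R\to\infty$ choose $k_e\in\Z_e$ within distance $1$ of $\ell_e\nu(R)$. By \eqref{eq:nu}, $R_e^0:=\nu^{-1}(k_e/\ell_e)=R+O(R^{3-p})$. Since $p>3$, Proposition \ref{prop:glue} gives bound states on $\G$ of arbitrarily large $L^\infty$ norm.

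Otherwise $\G$ is a tree with at most one terminal vertex, and Theorem \ref{thm:anyp}(ii) gives a bound state. Root the tree at $\mathrm o$ as before. Every bound state has $r\leq u_*$ on the half-lines. At a vertex $\vv\neq\mathrm o$, the value of $r$ on the edge leading to $\mathrm o$ is at most the sum of its values on the other edges. Together with $|r'|\leq mr$, this gives a uniform bound by induction towards the root.
\end{proof}

\section{Proof of Theorem \ref{thm:none}}\label{sec:none}

The tree will consist of five clusters of many short terminal edges. A random choice of the lengths rules out bound states of large amplitude. As $p\to2$ the remaining ones are described by five algebraic equations, which are designed to have only small solutions. Small bound states are then excluded directly.

The substitution $\psi(x)=t^{1/(p-2)}\tilde\psi(tx)$ multiplies the lengths by $t$ and divides $m$ and $\om$ by $t$. So we assume $m=1/8$. We write $\ep=p-2\in(0,1]$. Then $|q|\leq1/4$ and $u_*<1$.

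For a bound state on a tree, $J$ vanishes on half-lines and terminal edges, and its outgoing values have zero sum at each vertex. Hence $J=0$ everywhere, and \emph{on each edge the solution is a phase times a real solution}. The phases may differ at a vertex where $u=0$.

\subsection{An a priori bound for random lengths}

\begin{lemma}\label{lem:random}
Consider a tree with at least one half-line, with $E\geq1$ bounded edges, and with all vertices of degree $1$ or $3$. Let $L\geq1$. Let the lengths be independent, each uniformly distributed in a subinterval of $(0,L]$ of length at least $1/L$. Then, for $R\geq3$, the probability that there is a bound state with $R\leq\|\psi\|_\infty\leq3R$ is at most
\[
R^{-1}\big(CL^3R^{2\ep}\log^2R\big)^{E+1},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. The \emph{label} of $(u,v)\in\C^2$ is $\ba=(i,j)=(\lfloor|u|\rfloor,\lfloor|v|\rfloor)$. We only consider labels with $i,j\leq3R$. Put $\sz\ba=1+i+j$. Put $\varpi(\ba)=\sz\ba$ if $ij=0$, and $\varpi(\ba)=1$ otherwise.

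\smallskip
\emph{Step (i): vertices.} At a vertex of degree three, a bound state has labels $\bb=(i,j)$, $\ba_1=(i,j_1)$, $\ba_2=(i,j_2)$. If $u\neq0$ there, the outgoing values of $v$ are real multiples of $u$ with zero sum. If $u=0$, they still obey the triangle inequality. So either
\[
|j\pm j_1\pm j_2|\leq3\ \text{ for some signs,}\qquad\text{or}\qquad i=0\ \text{ and }\ |j_1-j_2|\leq j+2.
\]
Call such triples admissible. For fixed $\bb$, summing over admissible triples,
\begin{equation}\label{eq:vertex}
\sum\Big(\frac1{\sz{\ba_1}}+\frac1{\sz{\ba_2}}\Big)+\sz\bb\sum\frac1{\sz{\ba_1}\sz{\ba_2}}\leq C\varpi(\bb)\log^2R.
\end{equation}
Indeed, in the first case each of $j_1,j_2$ determines the other up to $O(1)$ choices, and $\sz\bb\leq2(\sz{\ba_1}+\sz{\ba_2})$. These triples contribute $O(\log R)$. In the second case $\varpi(\bb)=\sz\bb$, and the two sums are $O(\sz\bb\log R)$ and $O(\log^2R)$.

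\smallskip
\emph{Step (ii): edges.} Let $\pi_e(\ba,\bb)$ be the probability that some real solution on $[0,\ell_e]$ has label $\ba$ at $0$ and label $\bb$ at $\ell_e$. We claim that
\begin{equation}\label{eq:edge}
\pi_e(\ba,\bb)=0\ \text{ unless }\sz\bb\asymp\sz\ba,\qquad\sum_\bb\pi_e(\ba,\bb)\varpi(\bb)\leq CL^3R^{2\ep}.
\end{equation}
In the region $r\geq1$ consider the conserved quantity $s=(pH)^{1/p}$. By \eqref{eq:polar},
\[
\tfrac34r\leq s\leq\tfrac54r,\qquad\partial_rs\asymp1,\qquad|\nabla s|\leq C,\qquad\tfrac34\leq\vartheta'\leq2r^\ep.
\]
So $1+r$ changes by a bounded factor along any real solution. This proves the first claim, and also the second when $\sz\ba$ is bounded.

For large $\sz\ba$, the label $\ba$ determines $s$ up to $O(1)$. The endpoint thus lies in a ring that meets $O(\sz\ba)$ unit squares, only $O(1)$ of which touch the axes. So the sum of $\varpi(\bb)$ over the possible $\bb$ is $O(\sz\ba)$.

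Now fix $\bb$ too. Once we choose the quadrants of the endpoints and the number of turns, which is $O(LR^\ep)$, the initial and final angles are determined up to $O(1/\sz\ba)$. The length $\ell_e$ equals $\int(r^\ep+q)^{-1}d\vartheta$ along a level curve of $s$. The integrand is bounded and its derivative in $s$ is $O(1/s)$. Hence $\ell_e$ lies in one of $O(LR^\ep)$ intervals of length $O(LR^\ep/\sz\ba)$. This gives $\pi_e(\ba,\bb)\leq CL^3R^{2\ep}/\sz\ba$, and \eqref{eq:edge} follows.

\smallskip
\emph{Step (iii): summation.} Choose a half-line as the root and orient the other edges away from it. A \emph{pattern} assigns a label to each end of each edge, with the label $(0,0)$ at the origins of half-lines, with $j=0$ at terminal vertices, and with admissible triples at the other vertices, $\bb$ being the label of the incoming edge. Its \emph{weight} is the product of the corresponding numbers $\pi_e$. Its \emph{size} is the sum of $\sz\ba$ over the initial labels of the edges other than the root.

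A bound state as in the statement produces a pattern of size at least $R/C$. By independence, a given pattern is produced with probability at most its weight. It is therefore enough to bound the sum of weight times size over all patterns.

Consider the branch that begins with an edge $e$, and let $E_e$ be its number of bounded edges. Over the patterns on this branch with initial label $\ba$, let $D_e(\ba)$ be the sum of the weights and $D_e^*(\ba)$ the sum of weight times size. With $\Theta=CL^3R^{2\ep}\log^2R$ and $C$ large, we claim that
\[
\sz\ba D_e(\ba)\leq\Theta^{E_e},\qquad D_e^*(\ba)\leq\Theta^{E_e}.
\]
This is clear for a half-line and follows from \eqref{eq:edge} for a terminal edge. If $e$ is followed by $e_1$ and $e_2$, then
\begin{align*}
D_e(\ba)&=\sum_\bb\pi_e(\ba,\bb)\sum D_{e_1}(\ba_1)D_{e_2}(\ba_2),\\
D^*_e(\ba)&=\sz\ba D_e(\ba)+\sum_\bb\pi_e(\ba,\bb)\sum\big(D^*_{e_1}(\ba_1)D_{e_2}(\ba_2)+D_{e_1}(\ba_1)D^*_{e_2}(\ba_2)\big),
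\end{align*}
with inner sums over admissible triples. The claim follows by induction from \eqref{eq:vertex} and \eqref{eq:edge}. A last use of \eqref{eq:vertex} at the root, where $\bb=(0,0)$, proves the lemma.
\end{proof}

\subsection{A discrete model}

Let $\mathcal T$ be the tree with sites $1,\dots,5$ and links $13$, $23$, $34$, $45$. Given $\alpha\in(0,\frac13]$, $\beta=1-\alpha$ and $M\geq\mu\geq1$, define masses and symmetric conductances by
\[
M_1=M_2=M_3=\mu,\quad M_4=\frac M\alpha,\quad M_5=\frac M\beta,\qquad c_{13}=c_{23}=\mu,\quad c_{34}=5\mu,\quad c_{45}=M.
\]
With $f(t)=t\log|t|$ and $f(0)=0$, consider the equations
\begin{equation}\label{eq:disc}
M_if(U_i)+\sum_{j\sim i}c_{ij}(U_j-U_i)+F_i=0.
\end{equation}

\begin{lemma}\label{lem:disc}
There is $\alpha\in(0,\frac13]$ such that the following holds for every $\eta>0$, all $\mu\geq\mu_0(\eta)$ and all $M\geq M_0(\eta,\mu)$. Let $U,F\in[-2,2]^5$ satisfy \eqref{eq:disc} for $i=1,2,4,5$, and also for $i=3$ if $U_3\neq0$. Then
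\[
\max_i|U_i|<\tfrac12\qquad\text{or}\qquad\big||U_1|-1\big|+\big||U_2|-1\big|+|F_1-F_2|<\eta.
\]
\end{lemma}

\begin{proof}
Let $g(t)=t-f(t)$ and $h=1-g$. The function $g$ is odd, increases on $[0,1]$, decreases on $[1,2]$, and satisfies $0.3\,t\leq g(t)\leq1$ on $[0,2]$. On $[-2,2]$ the function $h$ is nonnegative and vanishes only at $1$, with $h(1+z)=z^2/2+O(z^3)$.

If $s\neq t$ lie in $(0,2]$ and $g(s)=g(t)$, then $s$ and $t$ are on opposite sides of $1$ and bounded away from $0$. The ratio $|f(s)/f(t)|$ tends to $1$ when they approach $1$, so it has a positive lower bound. We choose $\alpha$ with $\alpha/\beta$ below this bound. Then, for $s,t\in[-2,2]$,
\begin{equation}\label{eq:dimer}
g(s)=g(t),\quad\beta f(s)+\alpha f(t)=0\qquad\Longrightarrow\qquad s=t\in\{0,\pm1\}.
\end{equation}
Put $P=5\mu(U_3-U_4)$. Equations \eqref{eq:disc} give
\begin{gather}
U_3=g(U_i)-F_i/\mu\qquad(i=1,2),\label{eq:d1}\\
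U_1+U_2=7U_3-f(U_3)-5U_4-F_3/\mu\qquad\text{if }U_3\neq0,\label{eq:d2}\\
h(U_5)-h(U_4)=\frac{\alpha(P+F_4)-\beta F_5}M,\qquad\beta f(U_4)+\alpha f(U_5)=-\frac{\alpha\beta(P+F_4+F_5)}M.\label{eq:d3}
\end{gather}
Suppose that the lemma fails. Then there is a sequence $\mu\to\infty$ and, for each of its terms, a sequence $M\to\infty$ of solutions violating both alternatives.

\smallskip
\emph{Step (i): $M\to\infty$.} Fix $\mu$ and pass to a limit point. It violates both alternatives and satisfies \eqref{eq:d1} and \eqref{eq:d2}. By \eqref{eq:d3} and \eqref{eq:dimer}, after changing all signs if necessary, it has $U_4=U_5\in\{0,1\}$.

Suppose this value is $1$. Before the limit we have $|f(U_4)|\leq\frac12|f(U_5)|+O(1/M)$, and $h(U_i)=(\frac12+o(1))f(U_i)^2$ for $i=4,5$. Hence $h(U_5)-h(U_4)\geq-O(M^{-2})$. By \eqref{eq:d3} the limit point satisfies $\alpha(P+F_4)\geq\beta F_5$, so that
\begin{equation}\label{eq:P}
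5\mu(U_3-1)\geq-2/\alpha.
\end{equation}

\emph{Step (ii): $\mu\to\infty$.} Suppose that $U_4=1$ along a subsequence, and let $z_i=U_i-1$. By \eqref{eq:d1}, $z_3=-h(U_i)-F_i/\mu$ for $i=1,2$. With \eqref{eq:P} this gives $z_3=O(1/\mu)$ and $z_1,z_2=O(\mu^{-1/2})$. Then \eqref{eq:d2} gives $z_1+z_2=O(1/\mu)$, and
\[
F_2-F_1=\mu\big(h(U_1)-h(U_2)\big)=\tfrac\mu2(z_1-z_2)(z_1+z_2)+O(\mu^{-1/2})=O(\mu^{-1/2}).
\]
So the second alternative holds for large $\mu$, a contradiction.

Otherwise $U_4=U_5=0$ for large $\mu$. A limit point is nonzero and has $U_3=g(U_1)=g(U_2)$. Thus $U_3\neq0$, and we may assume $0<U_3\leq1$. Now \eqref{eq:d2} gives $U_1+U_2\geq7U_3$, while $g(t)\geq0.3\,t$ gives $U_1+U_2\leq\frac{20}3U_3$. This is again a contradiction.
\end{proof}

\subsection{Rescaling and construction of the tree}

Let $\gamma=a/(2m)\in(0,1)$, and set
\[
u=a^{1/\ep}U,\qquad v=a^{1/\ep}\sqrt{\gamma\ep}\,V,\qquad\tilde x=\sqrt{2ma\ep}\;x.
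\]
From now on derivatives and lengths refer to $\tilde x$. The vertex conditions are unchanged, and \eqref{eq:sys} becomes
\begin{equation}\label{eq:resc}
U'=(1-\gamma+\gamma\rho^\ep)V,\qquad V'=-l_\ep(\rho)U,
\end{equation}
where $\rho^2=|U|^2+\gamma\ep|V|^2$ and $l_\ep(t)=(t^\ep-1)/\ep$. Note that $l_\ep\geq l_0:=\log$ and $l_\ep\to l_0$ locally uniformly on $(0,\infty)$. Up to a positive factor, $H$ becomes
\begin{equation}\label{eq:energy}
\tfrac12|V|^2+\Pi_\ep(\rho),\qquad\Pi_\ep(t):=\int_0^t\tau\,l_\ep(\tau)\,d\tau=\frac{t^2(2l_\ep(t)-1)}{2(2+\ep)}\geq\Pi_0(t)\geq-\frac14.
\end{equation}
This quantity vanishes on half-lines. Since $\Pi_\ep(t)+t^2/(2\ep)$ is increasing, on half-lines we have
\begin{equation}\label{eq:hl}
|U|\leq\sqrt e<2,\qquad|V|^2\leq\tfrac12,\qquad(1-\gamma)|V|^2\leq-2\Pi_\ep(|U|)\leq|U|^2/\ep.
\end{equation}

Let $\Gamma_0(t)=\sqrt{-2\Pi_0(t)}$ on $[0,\sqrt e]$. Its maximum is $\Gamma_0(1)=1/\sqrt2$. Fix $\eta\in(0,\frac1{10})$ such that $\Gamma_0(t)\geq0.7$ for $|t-1|\leq\eta$. Then fix $\alpha,\mu,M$ as in Lemma \ref{lem:disc}, with
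\begin{equation}\label{eq:mu}
\mu>36/\sqrt{1-\gamma}
\end{equation}
and with $\mu$ larger than an absolute constant that is determined in Step (ii) below.

Let $n=\lceil\ep^{-3/4}\rceil$. To build $\G_\ep$, replace each site $i$ of $\mathcal T$ by a path, called a \emph{spine}. To this spine attach the links at $i$, $n$ terminal edges, and one half-line (two half-lines if $i=2$). Attach one of these edges at each inner vertex of the spine and two at each end. All vertices then have degree $1$ or $3$. The spine with its terminal edges is the $i$-th \emph{cluster}.

The nominal lengths are $0$ for spine edges, $M_i/n$ for the terminal edges of cluster $i$, and $1/c_{ij}$ for the links. To each nominal length add an independent random number, uniform in $[n^{-4},2n^{-4}]$.

For small $\ep$, Lemma \ref{lem:random} applies in the original variables with $L=n^4$ and $E+1\leq11n$. Take $R=e^k$ with an integer $k\geq1/\ep$. Since $n\leq2k^{3/4}$ and $n\ep\to0$, the bound in the lemma is at most
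\[
\exp\big(11n(C\log k+2\ep k)-k\big)\leq e^{-k/2}.
\]
The sum over these $k$ is less than $1$. We can therefore fix the lengths so that \emph{every} bound state on $\G_\ep$ has $\|\psi\|_\infty\leq e^{1+1/\ep}$. Then $\rho^\ep\leq e^2/a$, and by \eqref{eq:resc}
\begin{equation}\label{eq:lin}
|U'|\leq C|V|,\qquad|V'|\leq C|U|/\ep.
\end{equation}

\subsection{The limit $p\to2$}

\begin{proof}[Proof of Theorem \ref{thm:none}]
Suppose that $\G_\ep$ has a bound state along a sequence $\ep\to0$. Unless called absolute, constants may depend on $\gamma,\alpha,\mu,M$, but not on $\ep$. Note that the compact core $\K_\ep$ has bounded length, that the spines have length $O(n^{-3})$, and that $n^2\ep\to\infty$.

\smallskip
\emph{Step (i): $(U,V)$ is bounded.} We treat the clusters in the order $1,\dots,5$. All links at cluster $i$, except at most one, come from earlier clusters, and we may assume that $(U,V)$ is bounded on them. Let $A_i$ be the maximum of $|U|$ on the cluster.

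Integrate \eqref{eq:lin}, using the vertex conditions, starting from the terminal vertices, the half-lines and the earlier links. This gives $|V|\leq CA_i/(n\ep)$ on the terminal edges and $|V|\leq C(1+A_i/\ep)$ on the spine. So the oscillation of $U$ on the cluster is $o(1+A_i)$. The cluster contains the origin of a half-line, so by \eqref{eq:hl} $A_i$ is bounded and the oscillation is $o(1)$.

On the terminal edges we now have $|U|\leq\rho\leq|U|+o(1)$. Since $|l_\ep(\rho)|\leq|\log|U||$ when $\rho\leq1$, it follows that $V'=-f(U)+o(1)$ uniformly there. On the spine, $\int|V'|=o(1)$. Hence $V$ is bounded on the cluster and at the start of the remaining link. By conservation of \eqref{eq:energy}, $(U,V)$ is bounded on that link.

\smallskip
\emph{Step (ii): $U$ is small.} Along a subsequence, $U$ converges on cluster $i$ to a constant $U_i$ with $|U_i|\leq\sqrt e$. On each link, $(U,V)$ converges uniformly to a phase times a real solution of $U'=V$, $V'=-f(U)$. Let $V_{ij}$ be the outgoing value at site $i$ of the limit $V$ on the link $ij$. Summing the vertex conditions over cluster $i$ gives
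\begin{equation}\label{eq:limit}
M_if(U_i)+\sum_{j\sim i}V_{ij}+F_i^0=0.
\end{equation}
Here $F_i^0$ is the sum of the limits of $V(0)$ over the half-lines of the cluster. Each of these limits is a real multiple of $U_i$, of modulus $\Gamma_0(|U_i|)$.

Remove from $\mathcal T$ the sites where $U_i=0$. On each remaining component we multiply the limit by a phase that makes it real. At a removed site $i\neq3$, equation \eqref{eq:limit} reads $V_{ij}=0$ or $V_{43}+V_{45}=0$, and a choice of signs preserves it. So we may assume that the limit is real and satisfies \eqref{eq:limit}, except possibly at $i=3$ when $U_3=0$.

The constants in this paragraph are absolute. By conservation of $\frac12|V|^2+\Pi_0(|U|)$, along a link $|V|$ exceeds its value at either end by at most $C$. Using \eqref{eq:limit}, before the change of phases, at the sites $1,2,3,5$ in turn, we get $|V|\leq Cc_{ij}$ on each link $ij$. As the link has length $1/c_{ij}$, both $|U|$ and $|U''|$ are at most $C$ on it. Hence
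\[
|V_{ij}-c_{ij}(U_j-U_i)|\leq C/\mu,
\]
and $U$ differs from its linear interpolation by at most $C/\mu^2$. We take $\mu$ so large that both errors are below $1/30$.

Then \eqref{eq:disc} holds as required in Lemma \ref{lem:disc}, with $|F_i-F_i^0|\leq\frac1{10}$ and so $|F_i|\leq2$. The second alternative of the lemma is impossible. Indeed, it would give $|F_1^0|\in[0.7,0.71]$, while $F_2^0=0$ or $|F_2^0|\geq1.4$, and hence $|F_1-F_2|>\eta$. Therefore $\max|U_i|<\frac12$. For small $\ep$ in the subsequence we conclude that $|U|\leq\frac35$ and $\rho\leq\frac23$ on $\K_\ep$.

\smallskip
\emph{Step (iii): conclusion.} Let $A=\max_{\K_\ep}|U|$. If $A=0$, the solution vanishes by \eqref{eq:resc} and \eqref{eq:hl}. So $0<A\leq\frac35$, and $\lambda:=|l_\ep(A)|\geq\frac13$. On $\K_\ep$ we have
\begin{equation}\label{eq:id}
\big(\mathrm{Re}\,\bar UV\big)'=(1-\gamma+\gamma\rho^\ep)|V|^2+|l_\ep(\rho)||U|^2\geq0.
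\end{equation}
Since $(|U|^2)'$ has the sign of $\mathrm{Re}\,\bar UV$, the maximum of $|U|$ on an edge is attained at an end. So $A$ is attained in some cluster.

By \eqref{eq:lin} and \eqref{eq:hl}, $|V|\leq CA/\ep$ on $\K_\ep$ and $|V|\leq CA/(n\ep)$ on terminal edges. On the terminal edges of that cluster we thus have $|U|=A(1+o(1))$ and $\rho=A(1+o(1))$. As $0<t\,l_\ep'(t)\leq1$ on $(0,1]$, also $|l_\ep(\rho)|=\lambda+o(1)$ there. These edges have total length at least $\mu$.

Integrate \eqref{eq:id} over $\K_\ep$. By the vertex conditions, the result is the sum of $\mathrm{Re}\,\bar UV$ over the origins of the six half-lines. Using \eqref{eq:hl} and the fact that $-\Pi_\ep$ increases on $[0,1]$, we obtain
\[
\frac\mu2\lambda A^2\leq6A\sqrt{\frac{-2\Pi_\ep(A)}{1-\gamma}}\leq6A^2\sqrt{\frac{1+2\lambda}{2(1-\gamma)}}\leq\frac{18\lambda A^2}{\sqrt{1-\gamma}}.
\]
This contradicts \eqref{eq:mu}. Hence $\G_\ep$ has no bound state for all small $\ep$.
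\end{proof}

\appendix

\section{Global well-posedness}

\begin{proof}[Proof of Proposition \ref{prop:gwp}]
By \cite[Theorem 1.1]{BCT} there is a unique solution $\Psi=(\phi,\chi)^T$ in the stated class on a maximal interval $[0,T^*)$, its $L^2$ norm is constant, and $\|\Dg\Psi(t)\|_2$ is unbounded if $T^*<\infty$. Suppose $T^*<\infty$. The functions $w^\pm=\phi\pm\chi$ satisfy
\[
\imath(\partial_t\pm\partial_x)w^\pm=mw^\mp-|\Psi|^{p-2}w^\pm.
\]
The nonlinear term only rotates the phase. So along a characteristic, $|w^\pm|$ changes by at most $m\int|w^\mp|\,dt$. This holds for almost every characteristic because $w^\pm$ is locally $H^1$ in $(t,x)$, and then for all of them by continuity.

At a vertex of degree $d$, with the edges oriented outwards, the vertex conditions read $w_e^+=\frac2d\sum_{e'}w_{e'}^--w_e^-$. Let $A(t)=\max_\pm\|w^\pm(t)\|_\infty$. If $t-t_0$ is less than every edge length, a backward chain of characteristics meets at most one vertex between the times $t$ and $t_0$. Hence
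\[
A(t)\leq3A(t_0)+3m\int_{t_0}^tA(\tau)\,d\tau.
\]
By Gronwall's lemma and iteration, $A$ is bounded on $[0,T^*)$.

The nonlinearity is then Lipschitz on the range of $\Psi$. The $L^2$ estimate for differences gives $\|\Psi(t+h)-\Psi(t)\|_2\leq e^{Ct}\|\Psi(h)-\Psi_0\|_2$. So $\|\partial_t\Psi\|_2$ is bounded, and by \eqref{eq:NLD} so is $\|\Dg\Psi\|_2$. This is a contradiction.
\end{proof}

\end{document}
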